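\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bT}{{\bf T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\corr}[1]{\langle {#1} \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Bosonic $N$-Point Functions from a Finite Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By differentiating one finite determinant and one inverse matrix,
we prove Zhou's formula for the connected bosonic $n$-point functions
of a KP tau-function in terms of its affine coordinates.
The explicit formula for topological 2D gravity is derived as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A tau-function of the KP hierarchy can be described by two sets of numbers.
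One consists of the Taylor coefficients of its free energy,
which in Gromov-Witten theory are the invariants to be computed.
The other consists of the affine coordinates of a point in Sato's Grassmannian,
which are often much easier to find.
The main theorem of Zhou \cite[Theorem 5.3]{Zhou} expresses the first set in terms of the second.

Let $U$ be a point of the big cell with affine coordinates $a_{k,m}$,
and let $F = \log \tau_U$ (see \S \ref{sec:Tau}). Put
\begin{equation} \label{def:A}
A(x,y) = \sum_{k,m \geq 0} a_{k,m} x^{-k-1} y^{-m-1}, \qquad
\hat{A}(x,y) = \frac{1}{x-y} + A(x,y),
\end{equation}
and introduce the loop operator
$$
\nabla(\xi) = \sum_{j \geq 1} \xi^{-j-1} \pd_j, \qquad \pd_j = \frac{\pd}{\pd T_j}.
$$
Denote by $C_n$ the set of the $(n-1)!$ cycles of length $n$ in $S_n$.
The theorem says that at $\bT = 0$ one has
\begin{equation} \label{eqn:One}
\nabla(\xi) F = A(\xi, \xi),
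\end{equation}
and for $n \geq 2$,
\begin{equation} \label{eqn:Main}
\nabla(\xi_1) \cdots \nabla(\xi_n) F
= (-1)^{n-1} \sum_{\sigma \in C_n} \prod_{i=1}^n \hat{A}(\xi_i, \xi_{\sigma(i)})
- \frac{\delta_{n,2}}{(\xi_1-\xi_2)^2}.
\end{equation}
The last term was left out of the statement in \cite{Zhou}.
The case $A=0$ shows that it is needed,
and it is present in later statements such as \cite[Theorem 2.1]{Yang-Zhou}.
For the Witten-Kontsevich tau-function,
\eqref{eqn:Main} becomes an explicit formula for all intersection numbers
of $\psi$-classes \cite[Theorem 6.1]{Zhou}.

The proof in \cite{Zhou} has several stages.
The boson-fermion correspondence and Wick's Theorem write a fermionic correlator as a determinant.
The fermions are reordered and the singularities on the diagonals are removed.
The connected correlators are identified with derivatives of $F$,
and are then extracted from the determinant by M\"obius inversion.
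Later treatments of the general case quote this proof \cite{ABDKS1, Yang-Zhou},
or obtain the formula by specializing determinantal identities in $2n$ variables \cite{ABDKS2}.
There are other proofs for special classes of tau-functions.
Those for the KdV hierarchy \cite{BDY, DYZ} rest on the Lax operator and its matrix resolvent,
and a recent one for hermitian matrix models \cite{YZZ} rests on orthogonal polynomials.

We will prove the general theorem directly from the definition of $\tau_U$.
A count of weights reduces it to the case where $\tau_U$ is the determinant of a finite matrix $M$.
The derivative of $\det M$ gives \eqref{eqn:One}.
The derivative of $M^{-1}$ shows that $\nabla(\xi)$ inserts $\xi$ into an edge of a cycle,
up to a term that cancels around the cycle, and this gives \eqref{eqn:Main}.
No use is made of fermions, of Wick's Theorem, of the Hirota or Fay identities,
of Lax operators, or of disconnected correlators.

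The ingredients have a history.
The equations \eqref{eqn:Trace} and \eqref{eqn:Riccati} below belong to Sato's theory \cite{Sato};
for the Riccati form of the flows see \cite{Takasaki1, FMP, Takasaki2}.
The idea of an induction with the loop operator is taken from
Bertola, Dubrovin and Yang \cite{BDY}, whose argument for KdV is the closest to ours.
Our equation \eqref{eqn:Insertion} is an analogue of the self-replication
of the kernel of a linear differential system, see \cite{BBE}.
Zhou \cite[\S 4.8]{Zhou} discussed such an induction for KP in terms of wave-functions,
where it led to conjectural Wronskian identities.
What we add is the observation that the induction closes at once on the affine coordinates,
because the insertion rule is just the generating series of the Riccati equation.

The plan is as follows.
In Section 2 we pass to finite matrices and differentiate them.
In Section 3 we prove \eqref{eqn:One} and \eqref{eqn:Main}.
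In Section 4 we compute $\hat{A}$ for topological 2D gravity.

\section{Sato Tau-Function and Finite Matrices}

In this Section we recall the definition of $\tau_U$,
reduce the problem to finitely many affine coordinates,
and find how they move with $\bT$.

\subsection{Normalized basis and tau-function} \label{sec:Tau}

A point of the big cell is a subspace $U \subset \bC((z^{-1}))$
which is mapped isomorphically onto $\bC[z]$ by taking polynomial parts.
(We drop the common factor $z^{1/2}$ used in \cite{Zhou}.)
It has a unique normalized basis
$$
f_k = z^k + \sum_{m \geq 0} a_{k,m} z^{-m-1}, \qquad k \geq 0,
$$
and the $a_{k,m}$ are its affine coordinates.
Write
$$
g = \exp \sum_{j \geq 1} T_j z^j = \sum_{l \geq 0} h_l(\bT) z^l,
\qquad h_l = 0 \;\; (l < 0).
$$
By definition \cite{Sato}, \cite[\S 3.9]{Zhou},
$\tau_U$ is the coefficient of $z^0 \wedge z^1 \wedge \cdots$
in $gf_0 \wedge gf_1 \wedge \cdots$.
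That is, $\tau_U$ is the coefficientwise limit of $\det (M_{lk})_{0 \leq l,k < N}$
as $N \to \infty$, where
\begin{equation} \label{def:M}
M_{lk} = [z^l] \, g f_k = h_{l-k} + \sum_{m \geq 0} a_{k,m} h_{l+m+1}.
\end{equation}

\subsection{Reduction to finitely many affine coordinates} \label{sec:Reduction}

Give $T_j$ the weight $j$ and $a_{k,m}$ the weight $k+m+1$.
In each term of $M_{lk}$, the weight in $\bT$ minus the weight in the $a_{k,m}$ is $l-k$.
Hence the two weights are equal in each term of the determinant,
and its part of weight $d$ involves only the $a_{k,m}$ with $k+m<d$.
Now suppose that
\begin{equation} \label{eqn:Finite}
a_{k,m} = 0 \quad \text{whenever $k \geq N$ or $m \geq N$}.
\end{equation}
Then each column of \eqref{def:M} with $k \geq N$ has $1$ on the diagonal and zeros above it,
so enlarging the matrix beyond size $N$ does not change the determinant.
These two remarks show that the limit exists for every $U$,
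and that under \eqref{eqn:Finite},
$$
\tau_U = \det M, \qquad M = (M_{lk})_{0 \leq l,k < N}.
$$

The two weights are also equal in each term of $F = \log \tau_U$.
Both sides of \eqref{eqn:One} and \eqref{eqn:Main} at $\bT=0$
are formal sums of homogeneous rational functions of the $\xi_i$,
and we read these formulas degree by degree.
(Expanding in $|\xi_1| > \cdots > |\xi_n|$ then gives the identities of series in \cite{Zhou}.)
On either side, the part of degree $-n-d$ is a polynomial of weight $d$ in the $a_{k,m}$.
It is unchanged if we impose \eqref{eqn:Finite} with some $N > d$.
So {\em it suffices to prove \eqref{eqn:One} and \eqref{eqn:Main}
under the assumption \eqref{eqn:Finite}},
which we make until Theorem \ref{thm:Main}.

\subsection{Motion of the normalized basis}

We compute modulo $z^N$, in the span of $z^{-N}, \dots, z^{N-1}$ over $\bC[[\bT]]$.
Since $M = I$ at $\bT = 0$, the matrix $M$ is invertible, and we can set
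\begin{equation} \label{def:Phi}
\Phi = (\varphi_0, \dots, \varphi_{N-1}) := (gf_0, \dots, gf_{N-1}) \, M^{-1}.
\end{equation}
By \eqref{def:M} this basis is again normalized:
$$
\varphi_k = z^k + \sum_{m=0}^{N-1} a_{k,m}(\bT) z^{-m-1}, \qquad a_{k,m}(0) = a_{k,m}.
$$
Put $a_{k,m}(\bT) = 0$ unless $0 \leq k,m < N$.
From now until Theorem \ref{thm:Main} we write $a_{k,m}$ for $a_{k,m}(\bT)$,
also in \eqref{def:A}.

Because $\pd_j g = z^j g$, we have $\pd_j (gf_0, \dots, gf_{N-1}) = z^j \Phi M$.
Taking the coefficients of $z^0, \dots, z^{N-1}$ gives
$$
\pd_j M = BM, \qquad B_{lk} = [z^l] \, z^j \varphi_k = \delta_{l,k+j} + a_{k,j-1-l}.
$$
The rules for differentiating a determinant and an inverse matrix now give
$$
\pd_j F = \Tr B, \qquad \pd_j \Phi = z^j \Phi - \Phi B.
$$
Write out the trace, and take the coefficient of $z^{-m-1}$
in the $k$-th entry of the second equation. The result is:

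\begin{prop}
For $j \geq 1$ and $k, m \geq 0$,
\begin{align}
\pd_j F & = \sum_{p+q=j-1} a_{p,q}, \label{eqn:Trace} \\
\pd_j a_{k,m} & = a_{k,m+j} - a_{k+j,m} - \sum_{p+q=j-1} a_{k,p} \, a_{q,m}. \label{eqn:Riccati}
\end{align}
\end{prop}

When $k \geq N$ or $m \geq N$, every term of \eqref{eqn:Riccati} is zero.

\section{Bosonic $N$-Point Functions as Sums over Cycles}

In this Section we sum \eqref{eqn:Trace} and \eqref{eqn:Riccati} into generating series
and deduce the main theorem.
Only $T_1, \dots, T_{2N-1}$ occur in $M$, so all the sums are finite,
and all the identities are between rational functions with coefficients in $\bC[[\bT]]$.

\subsection{Action of the loop operator}

Multiplying \eqref{eqn:Trace} by $\xi^{-j-1}$ and summing over $j$ gives \eqref{eqn:One}.
Next multiply \eqref{eqn:Riccati} by $\xi^{-j-1} x^{-k-1} y^{-m-1}$ and sum.
On the right we may include $j=0$, for which the right-hand side vanishes.
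Applying the geometric sum
$$
\sum_{j+m=r} \xi^{-j-1} y^{-m-1} = \frac{y^{-r-1} - \xi^{-r-1}}{\xi - y}
$$
to each of the two linear terms, we get
$$
\nabla(\xi) A(x,y)
= \frac{A(x,y) - A(x,\xi)}{\xi-y} - \frac{A(x,y) - A(\xi,y)}{\xi-x} - A(x,\xi) A(\xi,y).
$$
Complete the product on the right:
\begin{equation} \label{eqn:Loop}
\begin{split}
\nabla(\xi) A(x,y) = & - \hat{A}(x,\xi) \hat{A}(\xi,y) + \frac{1}{(x-\xi)(\xi-y)} \\
& + \biggl( \frac{1}{\xi-y} - \frac{1}{\xi-x} \biggr) A(x,y).
\end{split}
\end{equation}
The middle term is $1/(x-y)$ times the expression in large parentheses. Therefore,
\begin{equation} \label{eqn:Insertion}
\nabla(\xi) \hat{A}(x,y) = - \hat{A}(x,\xi) \hat{A}(\xi,y)
+ \biggl( \frac{1}{\xi-y} - \frac{1}{\xi-x} \biggr) \hat{A}(x,y).
\end{equation}

\subsection{Inserting a point into a cycle}

Take $x = y = \xi_1$ and $\xi = \xi_2$ in \eqref{eqn:Loop}.
By \eqref{eqn:One},
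$$
\nabla(\xi_2) \nabla(\xi_1) F
= - \hat{A}(\xi_1,\xi_2) \hat{A}(\xi_2,\xi_1) - \frac{1}{(\xi_1-\xi_2)^2},
$$
which is \eqref{eqn:Main} for $n=2$.

Suppose that \eqref{eqn:Main} holds for some $n \geq 2$ as an identity in $\bT$,
and apply $\nabla(\xi_{n+1})$ to it.
The term with $\delta_{n,2}$ does not depend on $\bT$ and disappears.
To the product $P_\sigma = \prod_i \hat{A}(\xi_i, \xi_{\sigma(i)})$
apply the Leibniz rule and \eqref{eqn:Insertion}.
The second term of \eqref{eqn:Insertion} contributes
$$
P_\sigma \cdot \sum_{i=1}^n
\biggl( \frac{1}{\xi_{n+1} - \xi_{\sigma(i)}} - \frac{1}{\xi_{n+1} - \xi_i} \biggr) = 0,
$$
since $\sigma$ is a permutation.
The first term contributes $-\sum_{i=1}^n P_{\sigma_i}$,
where $\sigma_i \in C_{n+1}$ is obtained from $\sigma$ by replacing $i \mapsto \sigma(i)$
with $i \mapsto n+1 \mapsto \sigma(i)$.
Every element of $C_{n+1}$ is $\sigma_i$ for exactly one pair $(\sigma, i)$.
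Hence \eqref{eqn:Main} holds for $n+1$.

Setting $\bT = 0$ and recalling \S \ref{sec:Reduction}, we have proved:

\begin{thm} \label{thm:Main}
Let $U$ be any point in the big cell of the Sato Grassmannian.
Let $F = \log \tau_U$, and define $A$ and $\hat{A}$ from the affine coordinates of $U$ by \eqref{def:A}.
Then $\nabla(\xi) F|_{\bT=0} = A(\xi,\xi)$, and for $n \geq 2$,
\begin{equation*}
\begin{split}
& \sum_{j_1, \dots, j_n \geq 1}
\frac{\pd^n F}{\pd T_{j_1} \cdots \pd T_{j_n}} \biggr|_{\bT=0}
\xi_1^{-j_1-1} \cdots \xi_n^{-j_n-1} \\
= \; & (-1)^{n-1} \sum_{\sigma \in C_n} \prod_{i=1}^n \hat{A}(\xi_i, \xi_{\sigma(i)})
- \frac{\delta_{n,2}}{(\xi_1-\xi_2)^2}.
\end{split}
\end{equation*}
\end{thm}

\section{Application to Topological 2D Gravity}

In this Section we recover the explicit form of Theorem \ref{thm:Main}
for the Witten-Kontsevich tau-function.
The expression for $\hat{A}$ was found in \cite[\S 6.9]{Zhou},
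following Balogh-Yang \cite{Balogh-Yang} and Okounkov \cite{Okounkov}.
We derive it by an argument of Christoffel-Darboux type,
which needs neither Schur functions nor closed formulas for the individual $a_{k,m}$.

\subsection{The point of the Grassmannian}

Define
$$
a(z) = \sum_{m \geq 0} c_m z^{-3m}, \qquad b(z) = \sum_{m \geq 0} d_m z^{1-3m},
$$
where
$$
c_m = \frac{(6m-1)!!}{6^{2m} (2m)!}, \qquad d_m = - \frac{6m+1}{6m-1} c_m,
$$
and let $W = \Span \{ z^{2k} a(z), \, z^{2k} b(z) \}_{k \geq 0}$.
This is a point of the big cell, with $f_0 = a(z)$ and $f_1 = b(z)$.

As in \cite{Zhou}, the link with moduli spaces is Kontsevich's Theorem \cite{Kontsevich}
in the form given by Kac and Schwarz \cite{Kac-Schwarz}
(see \cite[\S 6.8]{Zhou} for the choice of signs).
It states that for $t_k = (2k+1)!! \, T_{2k+1}$,
$$
\tau_W = Z_{WK} := \exp \sum_{g, n} \frac{1}{n!} \sum_{k_1, \dots, k_n \geq 0}
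t_{k_1} \cdots t_{k_n} \int_{\Mbar_{g,n}} \psi_1^{k_1} \cdots \psi_n^{k_n},
$$
where the first sum is over $g \geq 0$, $n \geq 1$ with $2g-2+n>0$.
This is the only result that we quote, and it serves only to identify $\tau_W$.

\subsection{A Wronskian identity}

From $24 m c_m = (6m-1)(6m-5) c_{m-1}$ one finds for $m \geq 1$,
$$
d_m - c_m = - \tfrac{1}{2} (6m-5) c_{m-1} = \tfrac{1}{2} (6m-7) d_{m-1}.
$$
Together with $c_0 = d_0$, these relations say that the column vector $v = (a, b)^t$ satisfies
$$
v' = \Bigl( \frac{1}{2z} - z^2 \Bigr) v + Qv, \qquad
Q = \begin{pmatrix} 0 & z \\ z^3 & 0 \end{pmatrix}.
$$
Then $\bar{v}(z) = v(-z)$ satisfies $\bar{v}' = (\frac{1}{2z} + z^2) \bar{v} + Q \bar{v}$.
Since $\Tr Q = 0$, the determinant $w = \det(\bar{v}, v)$ satisfies $w' = w/z$.
Its leading term is $2z$, and so
\begin{equation} \label{eqn:Wronskian}
a(-z) b(z) - a(z) b(-z) = 2z.
\end{equation}

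\subsection{The generating series of the affine coordinates}

We have $z^2 W \subset W$, and an element of $W$ is determined by its polynomial part. Hence
$$
y^2 f_k(y) = f_{k+2}(y) + a_{k,1} \, a(y) + a_{k,0} \, b(y).
$$
Multiply by $x^{-k-1}$ and sum over $k \geq 0$.
The series $\sum_k x^{-k-1} f_k(y)$ is $\hat{A}(x,y)$ expanded in $|x|>|y|$, so we get
\begin{equation} \label{eqn:CD}
x + y + (x^2-y^2) A(x,y) = p(x) a(y) + q(x) b(y),
\end{equation}
where $p = x - \sum_k a_{k,1} x^{-k-1}$ and $q = 1 - \sum_k a_{k,0} x^{-k-1}$.
Both sides lie in $xy \, \bC[[x^{-1}, y^{-1}]]$, so we may set $y = \pm x$:
$$
p(x) a(x) + q(x) b(x) = 2x, \qquad p(x) a(-x) + q(x) b(-x) = 0.
$$
By \eqref{eqn:Wronskian}, the unique solution is $p(x) = -b(-x)$, $q(x) = a(-x)$.
Substituting it into \eqref{eqn:CD} and applying Theorem \ref{thm:Main}, we obtain:

\begin{thm}
For $F = \log Z_{WK}$, the formulas of Theorem \ref{thm:Main} hold with
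$$
\hat{A}(x,y) = \frac{a(-x) b(y) - a(y) b(-x)}{x^2-y^2},
\qquad A(x,y) = \hat{A}(x,y) - \frac{1}{x-y}.
$$
\end{thm}

\subsection{The first cases}

The expansion of $A$ begins as follows:
\begin{align*}
A(x,y) = {} & \frac{1}{24} \biggl( \frac{5}{xy^3} - \frac{7}{x^2y^2} + \frac{5}{x^3y} \biggr) \\
& + \frac{1}{1152} \biggl( \frac{385}{xy^6} - \frac{455}{x^2y^5} + \frac{385}{x^3y^4}
- \frac{385}{x^4y^3} + \frac{455}{x^5y^2} - \frac{385}{x^6y} \biggr) + \cdots.
\end{align*}
For $n=1$ this gives $A(\xi,\xi) = \frac{1}{8} \xi^{-4} + \cdots$,
that is, $\corr{\tau_1}_1 = \frac{1}{24}$.
For $n=2$ it gives
$$
\frac{A(x,y) - A(y,x)}{x-y} - A(x,y) A(y,x)
= \frac{5}{8x^2y^6} + \frac{3}{8x^4y^4} + \frac{5}{8x^6y^2} + \cdots,
$$
in agreement with the known values
$\corr{\tau_0 \tau_2}_1 = \corr{\tau_1 \tau_1}_1 = \frac{1}{24}$.

\end{document}
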